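\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bp}{\mathbb P}
\newcommand{\bc}{\mathbb C}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bigo}{\mathcal O}
\newcommand{\bigy}{\mathcal Y}
\newcommand{\bl}{\mathcal L}
\newcommand{\bh}{\overline{\mathcal H}}
\newcommand{\bm}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eul}{\mathsf E}
\newcommand{\wG}{\widetilde G}
\newcommand{\pui}{\{\!\{z\}\!\}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}

\begin{center}
{\LARGE Calabi--Yau threefolds with a curve of singularities and}

\vspace{0.05in}

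{\LARGE the degree of the period map}

\vspace{0.2in}

{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Szendr\H oi showed that the period map has degree at least two on the
deformation spaces of the resolutions of $X_8\subset\bp^4[1^2,2^3]$ and
$X_{12}\subset\bp^4[1^2,2^2,6]$. Here the degree is shown to be exactly two.
More strongly, a very general member of either family is determined up to a
flop by its unpolarized rational Hodge structure. The proof bounds the order of
an invariant volume form along degenerations, and deduces that Hodge-theoretic
self-correspondences of the families are unramified.
\end{abstract}

\section*{Introduction}

The Hodge structure on the middle cohomology of a Calabi--Yau threefold detects
every infinitesimal deformation, but it does not detect a flop~\cite{flops}.
Szendr\H oi~\cite{sz} used this to disprove global Torelli within a deformation
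family. He started from the crepant resolutions of general hypersurfaces
$X_8\subset\bp^4[1^2,2^3]$ and $X_{12}\subset\bp^4[1^2,2^2,6]$. A general
deformation $Y$ of such a resolution has a flop $Y^+$, which lies in the same
family and is not isomorphic to $Y$. His main theorem~\cite[4.4]{sz} states
that the period map is finite of degree at least two. This lower bound leaves
open the

\vspace{0.1in}
\noindent{\bf Question:} {\it Let $Y$ be a general member of one of the two
families. Are $Y$ and $Y^+$ the only members with the polarized Hodge structure
of $Y$?}
\vspace{0.1in}

\noindent For these families, this is the generic case of the modified Torelli
question of~\cite{sz}. No general principle settles it: Ottem and
Rennemo~\cite{or}, and Borisov, C\u ald\u araru and Perry~\cite{bcp}, found a
family whose general member shares its Hodge structure with a non-birational
member.

The closest positive results are of two kinds. Some use Jacobian rings, in the
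tradition of Donagi~\cite{donagi}. Voisin proved generic Torelli in this way
for the quintic threefold~\cite{quintic} and for Calabi--Yau hypersurfaces of
large degree~\cite{schiffer}. The recent extension to one-nodal
hypersurfaces~\cite{kt} excludes the Calabi--Yau degrees. Other results use a
full description of the boundary of a small moduli space. Thus Chen and
Deng~\cite{cd} compute the degree for some two-parameter families, including
the mirror of the first family above. The families considered here have $86$
and $128$ moduli, and as far as I know no upper bound for their degrees has
appeared.

This paper answers the Question positively. The main result,
Theorem~\ref{main}, says that both period maps have degree exactly two. It also
says that a very general $Y$ is determined up to the flop by the rational Hodge
structure $H^3(Y,\bq)$, with no polarization. Proposition~\ref{special} shows
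that the latter statement is false for some special members. I do not know
whether every member is determined up to the flop by its polarized integral
Hodge structure.

As in~\cite[1.1]{schiffer}, the problem reduces to the study of algebraic
self-correspondences of the family which preserve the variation of Hodge
structure. Such a correspondence could ramify along a divisor where one
threefold is smooth or nodal, while the equations of the other degenerate badly.
Section~1 shows that in this situation the second threefold is constant to first
order along one component of its central fibre. Section~2 introduces a volume
form on the parameter space, and Section~3 shows that a bad degeneration forces
the Jacobian of the correspondence with respect to this form to vanish. The
count of orders of vanishing over a basis used there resembles the one familiar
from K-stability~\cite{fo}. The Jacobian is then regular and of weight zero, so
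it is constant and there are no bad degenerations. In Section~4, the
correspondence is made into a polynomial map and identified using the
discriminant.

\section*{Notation and definitions}

A {\it Calabi--Yau threefold} is a smooth projective threefold $Y$ with
$K_Y\sim0$ and $H^1(Y,\bigo_Y)=0$. {\it General}, respectively {\it very
general}, means outside finitely, respectively countably, many proper
subvarieties.

The field of Puiseux series over a field $\kappa$ of characteristic zero is
$\kappa\pui$, with valuation $v$ normalized by $v(z)=1$. A bar denotes
reduction modulo the maximal ideal. A series is {\it constant modulo $z$} if it
is the sum of an element of $\kappa$ and a series of valuation at least $1$.
For a polynomial or a vector $g$ over a valued field, $\ord g$ is the least
valuation of a coefficient, and $g$ is {\it primitive} if $\ord g=0$. The
{\it index} of one lattice in another is the valuation of the determinant of the
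inclusion.

A derivation $D$ of a valued field is {\it bounded} if $v(Da)\geq v(a)$ for
all $a$. It stays bounded when extended to a Gauss extension by killing the new
variable. As all residue characteristics are zero, it also stays bounded on
algebraic extensions. Derivations act on polynomials through their coefficients.

I use two standard facts about a residually transcendental valuation on a
function field of one variable over an algebraically closed valued field. On a
rational subfield with generator $w$, it is the Gauss valuation of some
$(w-\psi)/\rho$. Moreover, Gram--Schmidt gives every finite-dimensional subspace
a basis with linearly independent reductions.

\section{The general framework}

Let $\kappa$ be an algebraically closed field which can be embedded in $\bc$.
Put $K=\kappa\pui$, with valuation ring $O$, and $\vartheta=z\partial_z$. Let
$Y$ be a Calabi--Yau threefold over $K$, defined over a finite extension of
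$\kappa(z)$, and let $\Omega$ be a nonzero holomorphic $3$-form on $Y$. Deligne's
canonical extension, taken after a base change making the monodromy unipotent,
gives an $O$-lattice $\bh\subset H^3_{dR}(Y)$. Call $(Y,\Omega)$ {\it mild} if
\[
\Omega\ \text{is a primitive element of }\bh,\qquad \nabla_\vartheta\Omega\in z\bh .
\]
This condition depends only on the variation of Hodge structure and on $\Omega$.

\begin{lemma}\label{nodal}
Suppose that $Y$ extends to a family over a smooth curve with local parameter
$z$, that the central fibre has at worst nodes, and that $\Omega$ generates the
relative canonical sheaf. Then $(Y,\Omega)$ is mild.
\end{lemma}

\begin{proof}
The form $\Omega$ has a nonzero limit in $\bh/z\bh$. The monodromy is unipotent,
and $\nabla_\vartheta$ acts on $\bh/z\bh$ as a multiple of its logarithm. This
logarithm kills the limit of $\Omega$ by the Picard--Lefschetz formula, since
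the periods over the vanishing cycles tend to zero.
\end{proof}

\begin{proposition}\label{const}
Let $(Y,\Omega)$ be mild. Let $L_1,\dots,L_n$ be globally generated line bundles,
each on a Calabi--Yau threefold birational to $Y$. There are a smooth projective
threefold $Y_0$ over $\kappa$ with $p_g(Y_0)>0$, and a $K$-embedding
$K(Y)\subset\kappa(Y_0)\pui$ with residue field $\kappa(Y_0)$, such that:
\begin{enumerate}
\item[\rm(i)] $\Omega$ has valuation zero and is constant modulo $z$, as a series
with coefficients in $\Omega^3_{\kappa(Y_0)/\kappa}$;
\item[\rm(ii)] each $H^0(L_i)$ has a basis $(y_j)$ for which the functions
$y_j/y_0$ are constant modulo $z$ and have linearly independent reductions.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a common resolution of the birational models, and a semistable model
$\bigy$ of it over $S=\operatorname{Spec}\kappa[[t]]$, where $z=t^m$. All forms
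below are logarithmic along the central fibre, and $\omega=\Omega^3_{\bigy/S}$.
By~\cite{steenbrink}, $\mathbb H^3(\Omega^\bullet_{\bigy/S})$ is the canonical
extension, and the $\mathbb H^3(\Omega^{\geq p}_{\bigy/S})$ are direct summands
giving the Hodge filtration. So $\Omega$ is a section of $\omega$, and its limit
is nonzero and monodromy invariant. By the local invariant cycle theorem and
strictness, this limit comes from $\Fil^3H^3$ of the central fibre. Hence
$\Omega$ restricts to a nonzero holomorphic $3$-form on some component $Y_0$
(cf.~\cite{wang}). Let $O_v$ be the local ring of $\bigy$ at the generic point
of $Y_0$.

For $L=L_i$, let $R_L\subset H^0(L)$ be the lattice of sections integral at $Y_0$
in some trivialization. Add to the list an ample bundle $L_0$, so positive that
the reduction of $R_{L_0}$ maps $Y_0$ birationally onto its image. After a
further semistable reduction, each $R_L$ defines a morphism on $\bigy$. Let $\bl$
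be the pullback of $\bigo(1)$. Then
\begin{equation}\label{sandwich}
R_L\subset H^0(\bigy,\bl),\qquad H^0(\bigy,\bl\otimes\omega)\subset R_L\cdot\Omega .
\end{equation}
The second inclusion holds because $\Omega$ generates $\omega$ at $Y_0$, and on
the generic fibre vanishes only along exceptional divisors.

The Gauss--Manin derivative of $\Omega$ is its image under the connecting map of
\[
0\to\tfrac{dz}z\wedge\Omega^{\geq2}_{\bigy/S}[-1]\to\Omega^{\geq3}_{\bigy}
\to\omega[-3]\to0 .
\]
By mildness this image is divisible by $z$. So modulo $z$, the form $\Omega$
lifts to a closed section $\widetilde\Omega$ of $\Omega^3_\bigy$ on the scheme
$\bigy_z=\{z=0\}$. Identify $\Omega^3_\bigy$ with
$\Theta_\bigy(-\log)\otimes\omega$. Then $\widetilde\Omega/\Omega$ is a
derivation $\widetilde\vartheta$ of $O_v/z$ lifting $\vartheta$. Its Lie
derivative kills $\Omega$, since $\widetilde\Omega$ is closed.

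By Koll\'ar's theorem~\cite[2.1]{kollar}, in its usual extension to semiample
twists, the modules $H^i(\bigy,\omega)$ and $H^i(\bigy,\bl\otimes\omega)$ are
torsion free. In particular $H^1(\bigy,\omega)=H^2(\bigy,\omega)=0$, and so
$H^1(\bigy_z,\omega)=0$. The Atiyah sequence now shows that $\widetilde\Omega$ is
the symbol of a differential operator $\bl\to\bl\otimes\omega$ on $\bigy_z$. Also,
every section of $\bl\otimes\omega$ on $\bigy_z$ lifts to $\bigy$. Dividing the
operator by $\Omega$ and using~\eqref{sandwich}, one obtains a connection
$\nabla^L$ along $\widetilde\vartheta$ on $\bl\otimes O_v/z$ which preserves
$R_L/z$.

For $L=L_0$, this says that $\widetilde\vartheta$ modulo $t$ is the restriction
of a linear vector field tangent to a birational projective model of $Y_0$. As
$Y_0$ is not uniruled, this restriction is zero. So $\widetilde\vartheta$ acts on
$t^iO_v/t^{i+1}O_v$ as the scalar $i/m$. Its kernel on $O_v/z$ therefore maps
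isomorphically to $\kappa(Y_0)$. Lift this kernel to a coefficient field of the
completion of $O_v$. This gives the embedding, and (i) follows.

For any $L$, the reduction of $\nabla^L$ modulo $t$ is multiplication by a
function which preserves a finite-dimensional space. This function lies in
$\kappa$, and after subtracting it, $\nabla^L$ acts on $t^iR_L/t^{i+1}R_L$ as
$i/m$. So $R_L/z$ has a basis of horizontal sections, which gives (ii).
\end{proof}

\section{Particular families}

\begin{construction}\label{families}
Let $s,u$ be affine coordinates on $\Sigma=\bp^1\times\bp^1$, and let $H_k$ be the
space of polynomials of degree at most $k$ in each of them. Through
$(p_0:\dots:p_3)=(1:s:u:su)$, these are the forms of degree $k$ on the quadric
$p_0p_3=p_1p_2$. Let $B$ be the space of polynomials
\[
F=\sum_{|\alpha|\leq d}f_\alpha w^\alpha,\qquad f_\alpha\in H_{d-|\alpha|},
\qquad w=(w_1,\dots,w_r).
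\]
The part of $F$ of degree $d$ in $w$ is its {\it leading form} $\Phi$. There are
two cases.
\begin{itemize}
\item[I.] $(d,r)=(4,2)$, $X_F=\{p_0p_3=p_1p_2,\ F=0\}\subset\bp^5$, and
$\Omega_F=ds\,du\,dw_1/\partial_{w_2}F$.
\item[II.] $(d,r)=(6,1)$, $X_F=\{p_0p_3=p_1p_2,\ \zeta^2=F\}\subset\bp^5[1^5,3]$,
and $\Omega_F=ds\,du\,dw/\zeta$.
\end{itemize}
For general $F$, the singularities of $X_F$ are four, respectively two, nodes on
the vertex $\{p=0\}$. The graphs $Y_F$ of $s$ and $Y_F^+$ of $u$ are small
resolutions related by a flop. Exchanging $s$ and $u$ shows that they belong to
one family.

The threefold $Y_F$ lies in the scroll $F(1,1,0,0)$ in Case I, and is a double
cover of $F(1,1,0)$ in Case II. Specializing the scrolls to $F(2,0,0,0)$ and
$F(2,0,0)$ gives the resolutions of $X_8$ and $X_{12}$, as
in~\cite[Section 2]{sz}. The Picard number is two, and $h=h^{2,1}$ is $86$,
respectively $128$~\cite{twoparam}. The nef cone is constant in the deformation
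class~\cite[2.7]{sz}. By unobstructedness and~\cite{viehweg}, the class
therefore has an irreducible quasi-projective moduli space $\bm$ of dimension
$h$.
\end{construction}

\begin{construction}
Let $G=SL_2\times SL_2$, acting on $\Sigma$, with Lie algebra $\fg$. Let $\wG$ be
the semidirect product of $G\times GL_r$ with the group of translations of $w$ by
$H_1^{\oplus r}$. It acts on $B$, with $M\in GL_r$ sending $F(w)$ to
$(\det M)^{r-3}F(Mw)$. This action preserves the pair $(Y_F,\Omega_F)$. Every $F$
whose leading form is square free (Case I) or nonzero (Case II) can be put in the
{\it normal form}
\begin{align*}
\text{I.}\quad&F=w_1^2w_2^2+c(w_1^4+w_2^4)+f_{30}w_1^3+f_{03}w_2^3
+\textstyle\sum_{|\alpha|\leq2}f_\alpha w^\alpha,\\
\text{II.}\quad&F=w^6+\textstyle\sum_{j\leq4}f_jw^j .
\end{align*}
Let $A$ be the affine space of normal forms and $A_c$ its subspace with $c$
fixed. In Case II all references to $c$ should be ignored. The dimension of
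$A_c$ is $92$, respectively $135$, so $\dim A-\dim G=h+1$.

Give the coefficients of $f_\alpha$ the weight $d-|\alpha|$. The Euler field of
this grading is $\eul F=dF-\sum w_i\partial_{w_i}F$, and $\Omega_F$ has weight
$-2$. Isomorphisms between the $Y_F$ come from changes of coordinates, so the
dimension count shows that the $Y_F$ are dense in $\bm$. Let $\Delta\subset A$ be
the closure of the set where $X_F$ is singular off the vertex. A prime divisor of
$A$ is {\it horizontal} if $c$ is not constant on it.
\end{construction}

\begin{lemma}\label{local}
\begin{enumerate}
\item[\rm(i)] The divisor $\Delta$ is irreducible. At a general point $F$ of
$\Delta$, the threefold $Y_F$ has exactly one node $o$, the tangent hyperplane of
$\Delta$ is given by evaluation at $o$, and the local monodromy is infinite.
\item[\rm(ii)] At a general point of $A$ or of a horizontal divisor, the periods
of $\Omega_F$ over the locally invariant cycles are holomorphic. The kernel of
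their differential is the tangent space to the $G$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Off the vertex, the polynomials with zero leading form separate $2$-jets at one
point and $1$-jets at two points. Hence $\Delta$ is irreducible, its general
member has one node, and the critical value of $F$ is a local equation for it.
The period over the vanishing cycle is a unit times this critical value. In
particular the vanishing cycle is nonzero in rational homology, and (i) follows.

The invariant cycles can be represented away from the node, so their periods are
holomorphic. Take a tangent vector which kills them. In the nodal case it is
tangent to $\Delta$, so it deforms a small resolution $\widehat Y$ of $Y_F$. In
the smooth case put $\widehat Y=Y_F$. The manifold $\widehat Y$ is Moishezon with
trivial canonical bundle, so it satisfies infinitesimal Torelli. All its
$3$-cycles can be moved off the exceptional curve. Hence the first order
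deformation of $(\widehat Y,\Omega_F)$ is trivial, and the vector comes from a
change of coordinates preserving $\Omega_F$. For general $c$, such a change
preserves the normal form only if it lies in $\fg$.
\end{proof}

\begin{lemma}\label{group}
\begin{enumerate}
\item[\rm(i)] Off a subset of codimension at least two, the quotient map
$A_c\to A_c\git G$ is a principal bundle under $SO_4=G/\pm1$.
\item[\rm(ii)] Let $T$ be the cokernel of the action map
$\fg\otimes\bigo\to A_c\otimes\bigo$ on the open set $U\subset A_c$ where it is
fibrewise injective. Put $N=\dim H_d$. Every section of $\bigwedge^NT$ of weight
$-Nd$ is a constant multiple of $\bigwedge^NH_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Hilbert--Mumford criterion, the non-stable locus in $H_d$ has codimension
at least $d(d+1)/2-2$. A nontrivial element of $PGL_2\times PGL_2$ fixes a
subspace of $H_d$ of codimension at least $d(d+1)/2\geq10$, and this group has
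dimension $6$. The centre of $SO_4$ acts nontrivially on $H_{d-1}$. Part (i) now
follows from Luna's slice theorem.

A nonzero element of $\fg$ has kernel of dimension at most $k+1$ on $H_k$. So the
complement of $U$ has codimension at least $61$, respectively $105$, while $N$ is
$25$, respectively $49$. Hence $H^i(U,\bigo)=0$ for $0<i\leq N$. The resolution of
$\bigwedge^NT$ by the trivial bundles
$\operatorname{Sym}^i\fg\otimes\bigwedge^{N-i}A_c$ then shows that all its
sections come from $\bigwedge^NA_c\otimes\bc[A_c]$. The part of this module of
weight $-Nd$ is $\bigwedge^NH_d$.
\end{proof}

Let $I,J$ be the invariants of degrees $2,3$ of a binary quartic. In Case I, let
$P$ be $I^{12}$ or $J^8$, evaluated on $\Phi$. In Case II, let $P$ be the
twentieth power of the coefficient of $w^6$. Contract the Euclidean volume form of
$B$ with a basis of the Lie algebra of $\wG$, and multiply by $P$. The result is
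an $(h+1)$-form $\sigma_P$ on $B$ with polynomial coefficients.

\begin{lemma}\label{sigma}
The form $\sigma_P$ is $\wG$-invariant, kills the orbit directions, and is
homogeneous for $\eul$. On $A$ it equals
$\pi(c)\,dc\wedge\iota_\fg df$ for a nonzero polynomial $\pi$, where $df$ is the
volume form of $A_c$. In Case II it is a constant multiple of $\iota_\fg df$.
\end{lemma}

\begin{proof}
Invariance needs checking only for the scalars in $GL_r$. They act on $f_\alpha$
with weight $|\alpha|-2$, and so on the volume form with weight $-56$,
respectively $-84$. Contraction with the translations adds $4r$, and $P$ has
weight $48$, respectively $80$. The total is zero. The formula on $A$ comes from
expanding the determinant by degrees in $w$.
\end{proof}

\section{The volume form along a degeneration}

Let $\kappa\supset\bc$, $K$ and $O$ be as in Section~1. Fix $F\in A(K)$ such that
$Y=Y_F$ is smooth and $(Y,\Omega_F)$ is mild. Derivations are $\bc$-linear. This
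Section proves the following alternative.

\begin{proposition}\label{alt}
One of the following holds.
\begin{enumerate}
\item[\rm(a)] $v\bigl(\sigma_P(D_0F,\dots,D_hF)\bigr)>1$ for each $P$ and all
bounded derivations $D_0,\dots,D_h$ of $K$.
\item[\rm(b)] The $\wG(K)$-orbit of $F$ contains a polynomial $g\in B(O)$ whose
coefficients are constant modulo $z$, and at which some $P$ is a unit.
\end{enumerate}
\end{proposition}

Both statements depend only on the orbit. In Case I, I may therefore assume
$c\in O$, because the quartic with $c=\infty$ is equivalent to the one with
$c=1/6$. Then one of $I(\Phi)$, $J(\Phi)$ is a unit.

\begin{construction}\label{adapted}
Apply Proposition~\ref{const} to the two pencils and to the hyperplane bundle of
$X_F$. After acting by $G(K)$, the functions $s$ and $u$ are constant modulo $z$,
and their reductions are transcendental over $\kappa$. Embed the algebraic closure
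of $K(Y)$ in the Puiseux series over $\overline{\kappa(Y_0)}$. Let $K_1,K_2$ be the
algebraic closures of $K(s)$, $K(s,u)$, with valuation rings $O_i$ and residue
fields $\kappa_i$.

On $K_1(u)$, the valuation is the Gauss valuation of
\[
\eta=(u-\phi)/z^\epsilon,\qquad\phi\in O_1,\quad\epsilon\geq0 .
\]
Take $\phi=0$ if $\epsilon=0$. If $\epsilon>0$, then $\bar\phi=\bar u$ is not
constant, so $\phi'=d\phi/ds$ is a unit.

Over $K_2$, the threefold $Y$ gives a curve. The residue field of this curve has
positive genus over $\kappa_2$, since $Y_0$ is not uniruled. Choose, with
coefficients in $K_2$,
\[
\text{I.}\quad x=\frac{w_1-\psi_1}{\rho_1},\quad
y=\frac{w_2-\psi_0w_1-\psi_2}{\rho_2};\qquad\qquad
\text{II.}\quad x=\frac{w-\psi_1}{\rho_1},
\]
so that $1,\bar x,\bar y$, respectively $1,\bar x$, are linearly independent over
$\kappa_2$. Put $\varrho=\sum v(\rho_i)$. Write $F=\lambda g$, with $g$ a primitive
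polynomial in the new variables, and let $g^{(i)}$ be its homogeneous parts. Put
\[
\text{I.}\quad\delta=\min\bigl(\tfrac12v(I(g^{(4)})),\tfrac13v(J(g^{(4)}))\bigr);
\qquad\qquad\text{II.}\quad\delta=\ord g^{(6)} .
\]
In Case II, positivity of the genus gives $\deg\bar g\geq3$. Put $\tau=0$ in this
case.

In Case I, $(\bar x,\bar y)$ is the generic point of a component $Z$ of
$\{\bar g=0\}$, of degree at least two. If $Z$ is a reduced component, then the
residue field is that of $Z$, so $Z$ has positive genus. In this case put
$\tau=0$. Otherwise $Z$ is a conic and, after scaling, $\bar g=\bar q^{\,2}$. By
Hensel's lemma, $g=q^2+g^*$, with $g^*$ in a complement of the multiples of $q$.
Define $\tau>0$ by $\ord g^*=2\tau$. The function $q(x,y)$ then has valuation
$\tau$, and the residue field is obtained from that of $Z$ by adjoining a square
root of $\overline{z^{-2\tau}g^*}$. In both situations the function $\partial_yg$
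has valuation $\tau$.

The form $ds\,d\eta\,dx$ has valuation zero, and so has $\Omega_F$. Together with
the transformation rule for the leading form, this gives
\begin{equation}\label{rel}
\begin{array}{lll}
\text{I.}&v(\lambda)=\epsilon+\varrho-\tau,&\quad\delta=2\varrho-v(\lambda);\\
\text{II.}&v(\lambda)=2\epsilon+2\varrho,&\quad\delta=6\varrho-v(\lambda).
\end{array}
\end{equation}
\end{construction}

The nonnegative numbers $\epsilon,\delta,\tau$ measure how badly the equations
degenerate. The next two Lemmas bound $\sigma_P$ in terms of them, first on the
fibre over $\Sigma$ and then over the base.

Let $V$ be the $K_2$-span of the monomials $w^\alpha$ that carry a coefficient
$f_\alpha$ in the normal form, and let $V_j$ be its part of degree at most $j$.
Call an element of $V$ {\it admissible} if it equals $DF+\mu\eul F$, with $D$ a
bounded derivation of $K_2$ and $\mu\in O_2$. Admissible elements form an
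$O_2$-module. For a lattice $\Lambda\subset V$, let $\ell_j$ be the valuation of the
determinant of a basis of $\Lambda\cap V_j$ with respect to the monomials. Put
$\ell(\Lambda)=\sum_j(d+1-j)^2(\ell_j-\ell_{j-1})$, that is,
\[
\text{I.}\ \ 9\ell_0+7\ell_1+5\ell_2+4\ell_3;\qquad
\text{II.}\ \ 13\ell_0+11\ell_1+9\ell_2+7\ell_3+9\ell_4 .
\]

\begin{lemma}\label{fibre}
If $\Lambda$ consists of admissible elements, then
\[
\text{\rm I.}\ \ \ell(\Lambda)\geq129\epsilon+4\delta+37\tau;\qquad\qquad
\text{\rm II.}\ \ \ell(\Lambda)\geq320\epsilon+\tfrac{19}2\delta .
\]
\end{lemma}

\begin{proof}
By the chain rule, an admissible element has the form $\lambda(g_1+\xi g)$, where
\[
g_1=Dg+(\mu_0+\mu_1x\partial_x+\mu_2y\partial_y)g,\qquad
\xi=\alpha\partial_x+(\beta+\gamma x)\partial_y,
\]
with $\mu_i\in O_2$ and $\alpha,\beta,\gamma\in K_2$. In Case II the terms
involving $y$ are absent. Each coefficient of $g_1$ has valuation at least that
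of the corresponding coefficient of $g$.

\smallskip\noindent{\it Case II.} Write $g=\sum b_ix^i$. If the element lies in
$V_j$, then $v(\alpha)+v(b_{i+1})\geq v(b_i)$ for all $i>j$. Summing these gives
$v(\alpha)\geq-\delta/(5-j)$. For $j\leq1$ one even has $v(\alpha)\geq0$, because
some $b_{i+1}$ with $i\geq2$ is a unit. So
\[
\ell_j\geq(j+1)v(\lambda)-\tbinom{j+1}2\varrho-\nu_j,\qquad
(\nu_0,\dots,\nu_4)=(0,0,\tfrac13\delta,\tfrac12\delta,\delta).
\]
Thus $\ell(\Lambda)\geq135v(\lambda)-170\varrho-\frac{31}2\delta$, which is the
claim by~\eqref{rel}.

\smallskip\noindent{\it Case I.} Let $Q_j$ be the module of integral polynomials
in $x,y$ of degree at most $j$. Put $\Lambda_0=Q_4$ if $\tau=0$, and
$\Lambda_0=qQ_2+z^{2\tau}Q_4$ otherwise. As $\bar q$ has degree two,
$\Lambda_0\cap Q_j$ has index $2(2j+1)\tau$ in $Q_j$. Let $\fn$ be the lattice of
integral fields $\xi$. Then $g_1\in\Lambda_0$ and $\fn g\subset\Lambda_0$.

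For $j\leq2$, let $\fn_j$ be generated by $\fn$ and the fields $\xi$ belonging to
a basis of $\Lambda\cap V_j$. Let $\nu_j$ be the index of $\fn$ in $\fn_j$. Then
\begin{equation}\label{ellj}
\ell_j\geq\tbinom{j+2}2v(\lambda)-\tbinom{j+2}3\varrho+2(2j+1)\tau-\nu_j .
\end{equation}
Write $g^{(4)}=\sum a_ix^{4-i}y^i$. Recall that $I$ involves the monomials
$a_0a_4$, $a_1a_3$, $a_2^2$, and that $J$ involves $a_0a_2a_4$, $a_0a_3^2$,
$a_1^2a_4$, $a_1a_2a_3$, $a_2^3$.

\smallskip\noindent{\it Degree three.} An element of $V$ has no quartic part, so
$v(\gamma)+v(a_i)\geq v(a_{i-1})$ for $i\geq1$. Hence $v(a_i)\geq-iv(\gamma)$,
which gives
\begin{equation}\label{gamma}
v(\gamma)\geq-\delta/2 .
\end{equation}
Adjoining $\partial_{w_1}F,\partial_{w_2}F$ to the monomial basis of $V$ gives a
basis of all cubic polynomials, with unit determinant. Also
\[
\partial_{w_1}F\wedge\partial_{w_2}F
=\lambda^2(\rho_1\rho_2)^{-1}\,\partial_xg\wedge\partial_yg .
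\]
Modulo these two vectors, $\lambda^{-1}\Lambda$ consists of cubics in
$\Lambda_0+O_2z^{-\delta/2}x\partial_yg$. Therefore
\begin{equation}\label{ell3}
\ell_3\geq10v(\lambda)-11\varrho+14\tau-\delta/2 .
\end{equation}

\noindent{\it Degree two.} I claim that
$\ord(\partial_xg^{(4)}\wedge\partial_yg^{(4)})\leq2\delta$. After a unimodular
linear change of $x,y$, this order is $e_1+e_2$, where
$e_1=\ord\partial_xg^{(4)}\leq e_2=\ord\partial_yg^{(4)}$. Then $v(a_0)\geq e_1$,
and $v(a_i)\geq e_2$ for $i\geq1$. So $v(I)\geq e_1+e_2$ and
$v(J)\geq e_1+2e_2\geq\frac32(e_1+e_2)$, which proves the claim.

For an element of $V_2$ the cubic part vanishes, so
$\alpha\partial_xg^{(4)}+\beta\partial_yg^{(4)}+\gamma x\partial_yg^{(3)}$ is
integral. Together with~\eqref{gamma} and the claim, this gives
$\nu_2\leq5\delta/2$.

\smallskip\noindent{\it Degree one.} I claim that $\ord\xi\geq-3\delta/2$ for an
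element of $V_1$. Let $-b$ be the order of the translation part of $\xi$. We may
assume that $\theta=b-\delta/2$ is positive. After a unimodular linear change of
$x,y$, the element divided by $\lambda$ is
\[
Dg+\mu_0g+\xi_1g+z^{-b}\partial_yg,
\]
where $\xi_1$ is a linear field of order at least $-\delta/2$. The vanishing of
the quadratic part gives $\ord\partial_yg^{(3)}\geq\theta$. So in the first three
terms, the coefficients of $x^3$ and $x^2y$ have valuation at least $-\delta/2$,
and those of $xy^2$ and $y^3$ have valuation at least $\theta-\delta/2$. The
vanishing of the cubic part now gives $v(a_1),v(a_2)\geq\theta$ and
$v(a_3),v(a_4)\geq2\theta$. Hence $\delta\geq\theta$, as claimed.

\smallskip\noindent{\it The number of non-integral directions.} Let $j\leq1$.
Each positive elementary divisor of $\fn_j/\fn$ gives a primitive $\xi\in\fn$ for
which $\xi g$ lies in $\Lambda_0\cap Q_j$ modulo the maximal ideal times
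$\Lambda_0$. The reductions of these fields are independent. I show that there is
no such field for $j=0$, and at most one for $j=1$. Note that each $\bar\xi$
generates an action of the additive group on the plane.

Suppose $\tau=0$. The condition is $\deg\bar\xi\bar g\leq j$. If $j=0$, then
$\bar g$ has degree at most one along the orbits of $\bar\xi$. All components of
$\{\bar g=0\}$ are then rational, which is false. Let $j=1$, and suppose there is
a two-dimensional space of such fields. It does not consist of translations, since
$\deg\bar g\geq3$. So it contains a translation and a field $\bar\xi$ with
$\gamma=1$. Both the translation and $x\partial_y$ kill the top form of $\bar g$.
So this form is a power of $x$ and the translation is $\partial_y$. Hence
$\bar g=b_0y^2+b_1xy+b_2y+f(x)$, and $b_0\neq0$ because $Z$ is not rational. But
then $\bar\xi\bar g$ contains the term $2b_0xy$, a contradiction.

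Suppose $\tau>0$. The condition implies $\bar\xi\bar q=0$. No translation
preserves $\bar q$, so there is at most one such field. If $j=0$, then in addition
$Z$ is an orbit of $\bar\xi$, and $\overline{z^{-2\tau}g^*}$ has degree at most
one on it. The residue field is then rational, which is false.

\smallskip
It follows that $\nu_0=0$ and $\nu_1\leq3\delta/2$. Adding up~\eqref{ellj}
and~\eqref{ell3} gives
\[
\ell(\Lambda)\geq100v(\lambda)-71\varrho+166\tau-25\delta .
\]
By~\eqref{rel}, $v(\lambda)=\delta+2\epsilon-2\tau$ and
$\varrho=\delta+\epsilon-\tau$. The right hand side is therefore
$129\epsilon+4\delta+37\tau$.
\end{proof}

\begin{lemma}\label{base}
In both cases, for all bounded derivations $D_i$ of $K$,
\[
v\bigl(\sigma_P(D_0F,\dots,D_hF)\bigr)\geq45\epsilon+4\delta+37\tau .
\]
\end{lemma}

\begin{proof}
In Case I, a unimodular change over $O$ makes all the $D_i$ but one kill $c$. By
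Lemma~\ref{sigma}, it suffices to bound the determinant of a basis $(\Theta_m)$ of
$A_c\otimes K$ consisting of vectors $DF$ and of the six vectors given by $\fg$.

The derivations $\partial_1=\partial_s+\phi'\partial_u$ and
$\partial_2=z^\epsilon\partial_u$ are dual to the coordinates $s,\eta$. They
commute and are bounded on $K_2$. I claim that
\begin{equation}\label{split}
\Theta_m=\Theta_m'+z^{-\epsilon}c_m\,\partial_2F,\qquad
\Theta'_m\text{ admissible},\quad c_m\in O_1 .
\end{equation}
Indeed, the extension of $D$ which kills $s$ and $\eta$ is bounded. It differs
from the extension which kills $s$ and $u$ by
$(D\phi)\partial_u+(Dz^\epsilon/z^\epsilon)\eta\,\partial_2$. The fields in $\fg$
are, up to integral multiples of $\eul$, of the forms
\[
s^i\partial_s=s^i\partial_1-s^i\phi'\partial_u,\qquad
u^i\partial_u=\phi^i\partial_u+z^{-\epsilon}(u^i-\phi^i)\partial_2 .
\]
This proves~\eqref{split}. Let $\Lambda$ be the lattice generated by the
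$\Theta_m'$ and $\partial_2F$. Order the monomials of $V$ by increasing degree.
Choose a basis of $\Lambda$ of the form $\beta_\alpha w^\alpha+(\text{earlier
monomials})$, and let $(\beta^*_\alpha)$ be the dual basis.

Define sets of $(k+1)^2$ pairs of nonnegative integers by
\[
\mathcal I_k=\{(i,j):i,j\leq k\}\ \text{ if }\epsilon=0,\qquad
\mathcal I_k=\{(i,j):j\leq2(k-i)\}\ \text{ if }\epsilon>0 .
\]
The determinant of the operators $\partial_u^i\partial_1^j$, $(i,j)\in\mathcal I_k$,
on the monomial basis of $H_k$ is a unit. This is clear if $\epsilon=0$. If
$\epsilon>0$, reduce to the residue field and translate $s,u$ so that the
operators become Taylor coefficients at the origin. The matrix is then block
triangular for the total degree. Each diagonal block takes the span of $n$
consecutive powers of $u$ to its $(n-1)$-jets at the point $u=\bar\phi'\neq0$, so
it is invertible.

Now consider the square matrix
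\[
M=\bigl(\partial_2^i\partial_1^j\beta_\alpha^*(\Theta_m)\bigr),\qquad
(i,j)\in\mathcal I_{d-|\alpha|}.
\]
By~\eqref{split} and the Leibniz rule, $M=M_1+z^{-\epsilon}M_2$ with $M_1,M_2$
integral. Since $\partial_2c_m=0$, the rows of $M_2$ are combinations of the rows
$(\partial_1^jc_m)_m$ with $j\leq2d$. So $M_2$ has rank at most $2d+1$, and
$v(\det M)\geq-(2d+1)\epsilon$.

On the other hand, the same operators applied to the monomial basis of $A_c$ give
a block triangular matrix. By the Leibniz rule, the block of $\alpha$, with
$k=d-|\alpha|$, has determinant of valuation
\[
-(k+1)^2v(\beta_\alpha)+\epsilon\sum_{(i,j)\in\mathcal I_k}i
=-(k+1)^2v(\beta_\alpha)+\epsilon(1^2+\dots+k^2).
\]
The sum over $\alpha$ is $-\ell(\Lambda)+75\epsilon$ in Case I, and
$-\ell(\Lambda)+195\epsilon$ in Case II. Hence $\det(\Theta_m)$ has valuation at
least $\ell(\Lambda)-84\epsilon$, respectively $\ell(\Lambda)-208\epsilon$. Apply
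Lemma~\ref{fibre}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{alt}]
Suppose that (a) fails. By Lemma~\ref{base}, $\epsilon<1$, $\tau<1$ and
$\delta\leq1/4$. I use Proposition~\ref{const} to show that all three vanish. The
notation is that of Case I; in Case II, omit $y$.

Suppose $\epsilon>0$. Then $\bar s,\bar u$ satisfy an irreducible equation $\pi$
over $\kappa$. As $s,u$ are constant modulo $z$, one has $v(\pi(s,u))\geq1$. But the
coefficient of $\eta$ in $\pi(s,\phi+z^\epsilon\eta)$ has valuation $\epsilon<1$.
So $\epsilon=0$. By Hensel's lemma, every element of $\kappa_2$ now has a lift to
$O_2$ which is constant modulo $z$.

Let $R$ be the lattice of integral functions in the $K$-span of $1,s,u,su$ and the
$w_i$. It has a basis $(y_j)$, where $y_0$ is a unit and the $y_j/y_0$ are constant
modulo $z$. Put $R^+=O_2\langle1,x,y\rangle$, so that $O_2R\subset R^+$. I claim that
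\begin{equation}\label{contain}
z^{7\delta/2}R^+\subset O_2R .
\end{equation}
In Case II, $w$ is a multiple of $x+b_5/6b_6$. So $z^\delta(x+b_5/6b_6)$ lies in
$R$, and the claim follows.

In Case I, let $\Phi_1$ be $\Phi$ if $v(I(g^{(4)}))=2\delta$, and the Hessian of
$\Phi$ otherwise. Translating $w$ by a vector changes the third transvectant of
$\Phi_1$ with the cubic part of $F$ by that vector times a nonzero multiple of $I$,
respectively $J$. So there is a unique centre $o$ at which this transvectant
vanishes. In the coordinates $w$, it lies in $(H_1\otimes K)^2$. In the coordinates
$x,y$, it has order at least $-3\delta$. Next, scale the four linear factors of
$\Phi$ by powers of $z$, so that they become primitive linear forms $l_i$ in $x,y$.
The invariants $I,J$ have degrees $4,6$ in the determinants $[l_i,l_j]$, so one of
these determinants has valuation at most $\delta/2$. The functions $1$ and
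$z^{3\delta}l_i((x,y)-o)$ lie in $R$. This proves~\eqref{contain}.

Any $\kappa_2$-linear relation among the $\bar y_j$ lifts to a relation among the
$y_j$ modulo $z$. So if $O_2R\neq R^+$, then $O_2R$ is contained in a proper direct
summand of $R^+$ modulo $z$. This contradicts~\eqref{contain}, as $7\delta/2<1$.
Hence $O_2R=R^+$. After an integral affine change of $x,y$, which does not affect
$\delta$ or $\tau$, the functions $1,s,u,su,x,y$ form a basis of $R$.

Let $y'$ be the $\kappa$-linear combination of the $y_j$ with reduction $1$. The
$y_j/y'$ are constant modulo $z$, and so are $s,u$. Hence $sy'$ and $uy'$ lie in
$R$ modulo $z$. The functions $s^iu^j$, $s^iu^jx$, $s^iu^jy$ have independent
reductions, so $y'$ is congruent modulo $z$ to a unit of $O$. Consequently $x$ and
$y$ can be chosen constant modulo $z$.

Suppose $\tau>0$. Lift $\bar q$ to a quadric $q'$ with coefficients constant modulo
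$z$. Then $v(q'(x,y))\geq1>\tau$. It follows that the reduction of $z^{-\tau}q(x,y)$
is a function on the conic $Z$, and that the residue field is rational. This is
false, so $\tau=0$.

The passage from $w$ to $x,y$ is now an element of $\wG(K)$. Let $g\in B(K)$ be the
transform of $F$. It is primitive, because $\Omega_g=\Omega_F$ has valuation zero.
In Case II, $g=(ds\,du\,dx/\Omega_F)^2$ is constant modulo $z$ as a function, and
hence coefficientwise.

In Case I, $Y_0$ is birational to a component of the anticanonical divisor
$\{\bar g=0\}$ on the scroll. Since $p_g(Y_0)>0$, adjunction shows that this
component is the whole divisor. So $\bar g$ spans the elements of $B(\kappa)$
vanishing at $(\bar s,\bar u,\bar x,\bar y)$. As $\bar g(s,u,x,y)\equiv0$ modulo $z$,
this forces $g\equiv\mu\bar g$ for a unit $\mu\in O$. Finally $\mu$ is constant
modulo $z$, because $\Omega_g$ is.

In both cases, the invariants of the leading form of $g$ are constant modulo $z$.
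So their valuations are $0$ or at least $1$. As $\delta<1/3$, it follows that
$\delta=0$, and (b) holds.
\end{proof}

\section{Self-correspondences}

Let $F$ now be the generic point of $A$. A {\it Hodge correspondence} is a point
$F'$ of $A$ over a finite extension of $\bc(A)$, together with an isomorphism of
rational variations of Hodge structure $H^3(Y_F)\cong H^3(Y_{F'})$ over an open
subset of the corresponding cover of $A$. The isomorphism is algebraic on de Rham
cohomology, by regularity of the Gauss--Manin connection. Rescale $F'$ using the
grading, so that $\Omega_F$ corresponds to $\Omega_{F'}$. By Lemma~\ref{local}(ii),
the correspondence is generically a local isomorphism of $A/G$ which commutes with
$\eul$.

Let $k$ be the algebraic closure of $\bc(c)$ in Case I, and let $k=\bc$ in Case II.
Write $c'$ for the parameter of $F'$.

\begin{proposition}\label{etale}
The parameter $c'$ lies in $k$, and $F\mapsto[F']$ is a $G$-invariant graded
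morphism $\varphi:A_c\to A_{c'}\git G$ over $k$. The pullback of $\iota_\fg df$ is a
nonzero constant multiple of $\iota_\fg df$. The generic point of every prime
divisor maps into the principal locus of Lemma~\ref{group}{\rm(i)}. The generic
point of $\Delta$ maps to the class of the generic point of $\Delta$.
\end{proposition}

\begin{proof}
Fix one of the forms $\sigma_P$ and call it $\sigma$. It does not vanish along any
horizontal divisor. For each $P$, define $\chi_P$ by
$\sigma_P(F')=\chi_P\,\sigma(F)$. This is a nonzero algebraic function on $A$ with
$\eul\chi_P=0$.

Take a horizontal prime divisor, and local coordinates $z,z_2,\dots,z_n$ on $A$ in
which it is $\{z=0\}$. Let $\kappa$ be the algebraic closure of
$\bc(z_2,\dots,z_n)$. Any extension of the valuation of the divisor makes $F'$ a
point of $A(K)$. By Lemmas~\ref{nodal} and~\ref{local}(i), $(Y_F,\Omega_F)$ is mild,
and therefore so is $(Y_{F'},\Omega_{F'})$. Choose $h+1$ of the coordinate vector
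fields on which $\sigma(F)$ is a unit. The derivations $z\partial_z$ and
$\partial_{z_i}$ are bounded. So $v(\chi_P)>0$ if $F'$ satisfies
Proposition~\ref{alt}(a). If $F'$ satisfies (b), then $\partial_zg$ and the
$\partial_{z_i}g$ are integral, and $v(\chi_P)\geq0$.

Thus $\chi_P$ is integral over $k[A_c]$. It has weight zero, so it lies in $k^*$.
In Case I, the quotient of the two functions $\chi_P$ is $I^{12}/J^8$ evaluated on
the leading form of $F'$, and so $c'\in k$. Moreover $c'$ is not constant, since
$F'$ dominates $A/G$.

It follows that $v(\chi_P)=0$ along every horizontal divisor, so (b) always holds.
The leading form of $\bar g$ is nondegenerate, so $g$ can be put into normal form
over $O$. Hence $F'$ is $G(K)$-equivalent to an integral point, and the invariants
of $F'$ are integral over $k[A_c]$. Furthermore, $\sigma_P(g)$ is a unit on $h+1$
integral vectors, of which at least $h$ are tangent to the divisor. So modulo $G$,
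the reduction of $F'$ is the generic point of $A$ or of a horizontal divisor. In
particular it lies in the principal locus and has at most one node. Over $\Delta$
it has a node, because the monodromy is infinite.

Near a general point of the divisor, the invariants of $F'$ are holomorphic
functions of $z^{1/m},z_2,\dots,z_n$ for some $m$. By Lemma~\ref{local}(ii), they
are holomorphic functions of the periods of $\Omega_{F'}$ over invariant cycles.
These are periods of $\Omega_F$ over cycles fixed by a power of the monodromy. As
the monodromy is unipotent, they are holomorphic in $z,z_2,\dots,z_n$. So the
invariants of $F'$ generate an extension of $k(A_c)$ which is unramified along
every divisor. By purity of the branch locus and simple connectivity of affine
space, this extension is trivial. The invariants are therefore polynomials. The
statement on $\iota_\fg df$ follows from Lemma~\ref{sigma}.
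\end{proof}

\begin{lemma}\label{lift}
The morphism $\varphi$ lifts to a graded polynomial map $\Psi:A_c\to A_{c'}$, whose
linear part on $H_d$ is invertible.
\end{lemma}

\begin{proof}
The preimage $A^\circ$ of the principal locus has complement of codimension at
least two. It carries a graded principal $SO_4$-bundle $\mathcal P$, the pullback
of the quotient map. The differential of $\varphi$ has constant determinant. So it
identifies $T$ with the bundle $A_{c'}/\fg$ twisted by $\mathcal P$.

Let $\mathcal E$ be the twist of $H_d$ by $\mathcal P$. Its determinant is trivial,
and it has a generically injective map $\mathcal E\to T$ of weight $-d$. The top
exterior power of this map is a section of $\bigwedge^NT$ of weight $-Nd$, which
extends to $U$. By Lemma~\ref{group}(ii), it is a constant multiple of
$\bigwedge^NH_d$. Off codimension two, $H_d\otimes\bigo$ is a subbundle of $T$,
by the count in the proof of that Lemma. Hence the map is a graded isomorphism
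$\mathcal E\cong H_d\otimes\bigo$.

Such a trivialization defines a map of weight zero from $A^\circ$ to the affine
variety $GL(H_d)/(PGL_2\times PGL_2)$. This map is constant. So $\mathcal P$ reduces
to the centre of $SO_4$, and it is trivial because $A^\circ$ is simply connected. A
graded section gives $\Psi$ on $A^\circ$, and hence on $A_c$. For weight reasons,
$d\Psi$ restricts to a constant endomorphism of $H_d$. It is injective because
$d\varphi$ is injective on $T$.
\end{proof}

\begin{proposition}\label{identity}
For every Hodge correspondence, $Y_{F'}$ is geometrically isomorphic to $Y_F$ or to
$Y_F^+$.
\end{proposition}

\begin{proof}
Take $F'=\Psi(F)$. Let $F$ be a general point of $\Delta$, with node $o=(s,u,w)$, and
let $o'=(s',u',w')$ be the node of $F'$. As $\Psi(\Delta)\subset\Delta$,
Lemma~\ref{local}(i) gives
\begin{equation}\label{conormal}
d\Psi_F(f)(o')=\mu\,f(o)\quad\text{for all }f\in A_c,
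\end{equation}
with $\mu$ independent of $f$. Taking $f\in H_d$ shows that the linear part of
$\Psi$ on $H_d$ preserves the cone over $\Sigma\subset\bp(H_d^*)$. So it is a scalar
multiple of an automorphism of $\Sigma$. Compose $\Psi$ with an automorphism of
$\Sigma$ and a rescaling to make it the identity. This may exchange the two rulings,
which replaces $Y_{F'}$ by its flop. Now $(s',u')=(s,u)$ and $\mu=1$.

For $f\in H_{d-1}$, the grading shows that
$d\Psi_F(fw_i)=\sum_jL_{ij}(f)w_j+M_i(f)$. Here the $L_{ij}$ are constant
endomorphisms of $H_{d-1}$, and $M_i:H_{d-1}\to H_d$ depends linearly on the
coefficients of $F$ of weight one. So~\eqref{conormal} reads
\[
\sum_jL_{ij}(f)(s,u)\,w_j'+M_i(f)(s,u)=f(s,u)\,w_i .
\]
With $(s,u)$ and the coefficients of weight one fixed, the coordinates $w$ of the
node can still be chosen freely. So the linear map
$w'\mapsto\bigl(\sum_jL_{ij}(\cdot)(s,u)w'_j\bigr)_i$ is an isomorphism onto the
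space of $r$-tuples of multiples of evaluation at $(s,u)$. The rational functions
$L_{ij}(f)/f$ are therefore independent of $f$, and so they are constants forming an
invertible matrix $L$. In the same way, $M_i(f)/f$ is an element $m_i$ of $H_1$
independent of $f$. Thus $w=Lw'+m$.

Put $F''(w)=F'(L^{-1}(w-m))$. This is a polynomial function of $F\in A_c$. By
continuity, $F''$ is singular at every point $(s,u,w)$ where $F$ is singular. The
difference $F''-F$ does not depend on the coefficient $f_0\in H_d$ of $w^0$. By
changing $f_0$, one can make $F$ singular at any given point where
$\partial_wF=0$. Hence for general $F$ and $(s,u)$, the polynomial $F''-F$ in $w$
is singular at all critical points of $F(s,u,\cdot)$.

In Case II, this polynomial has degree at most six and five double roots, so it
vanishes. In Case I, it is a quartic singular at nine points which are the complete
intersection of two cubics. A reduced quartic has at most six singular points, and
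the singular locus of a nonzero non-reduced quartic lies on a conic. The nine points
lie on no conic, so again the polynomial vanishes. Thus $F''=F$.
\end{proof}

\section{The conclusion}

Let $\mathcal D$ be the period domain for $H^3$, and let $\Gamma$ be the group of
automorphisms of the lattice $H^3$ modulo torsion which preserve the intersection
form.

\begin{theorem}\label{main}
Let $\bm$ be the moduli space of deformations of the resolution of a general
$X_8\subset\bp^4[1^2,2^3]$ or $X_{12}\subset\bp^4[1^2,2^2,6]$.
\begin{enumerate}
\item[\rm(i)] Let $Y\in\bm$ be very general and let $Y'\in\bm$ be arbitrary. The
rational Hodge structures $H^3(Y,\bq)$ and $H^3(Y',\bq)$ are isomorphic if and only
if $Y'$ is isomorphic to $Y$ or to its flop $Y^+$.
\item[\rm(ii)] The period map $\bm\to\mathcal D/\Gamma$ has degree exactly two onto
its image. For general $Y$, the fibre through $Y$ is $\{Y,Y^+\}$.
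\end{enumerate}
\end{theorem}

\begin{proof}
The threefolds $Y$ and $Y^+$ have isomorphic polarized Hodge
structures~\cite[4.12--13]{flops}. For general $Y$ they are not
isomorphic~\cite[4.2--4.4]{sz}.

Apply the theorem of Cattani, Deligne and Kaplan~\cite{cdk}: for an algebraic
family, the locus of Hodge classes is a countable union of algebraic varieties,
and finitely many suffice for integral classes of bounded norm. So the pairs
$(F,Y')\in A\times\bm$ with isomorphic rational Hodge structures form countably
many irreducible constructible sets. Over a cover of each, the isomorphism is one
of variations of Hodge structure. A very general $F$ meets only the sets which
dominate $A$.

By infinitesimal Torelli, such a set is generically finite over $A$ and dominates
$\bm$. Its generic point therefore gives a Hodge correspondence. By
Proposition~\ref{identity}, $Y'$ is $Y_F$ or $Y_F^+$ on a dense open subset, and
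the complement of this subset does not dominate $A$. This proves (i).

Polarized integral isomorphisms have bounded norm, so only finitely many sets occur
for them. The same argument then applies to general $Y$, and gives (ii).
\end{proof}

\begin{remark}
Birational Calabi--Yau threefolds are derived equivalent~\cite{bridgeland}, and a
derived equivalence preserves the polarized integral Hodge structure modulo
torsion~\cite[Section 2]{or}. So a general $Y$ has exactly two Fourier--Mukai
partners in its deformation class, namely $Y$ and $Y^+$.
\end{remark}

Finally, part (i) of the Theorem does need a genericity hypothesis.

\begin{proposition}\label{special}
The first family contains infinitely many pairwise non-birational members with
isomorphic rational Hodge structures.
\end{proposition}

\begin{proof}
Take $F=\Phi(w)-f$, where $\Phi$ is square free and $f\in H_4$ defines a smooth
curve. Then $Y_F$ is smooth. Let $S$ be the fourfold cyclic cover of $\Sigma$
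branched along $\{f=0\}$, and let $C$ be the curve $\zeta^4=\Phi$. The open set
$\{f\neq0\}$ of $Y_F$ is the quotient by $\mu_4$ of the product of the unramified
parts of $S$ and $C$. The class of its complement in the Grothendieck group of Hodge
structures does not depend on $\Phi$. By semisimplicity, $H^3(Y_F,\bq)$ depends on
$\Phi$ only through the Hodge structure $H^1(C,\bq)$ with its $\mu_4$-action.

This Hodge structure is the sum of $H^1$ of the elliptic curve $\zeta^2=\Phi$ and of
a two-dimensional $\bq(i)$-space whose $H^{1,0}$ is a full eigenspace. The second
summand is independent of $\Phi$. So for fixed $f$, the Hodge structure
$H^3(Y_F,\bq)$ depends only on the isogeny class of the elliptic curve.

On the other hand, the two nef cones of $Y_F$ and $Y_F^+$ fill the movable cone. So
the birational class of $Y_F$ determines $X_F\subset\bp^5$, and with it the four
nodes on the vertex line. These determine the $j$-invariant of the elliptic curve,
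which takes infinitely many values on an isogeny class.
\end{proof}

\end{document}
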